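\documentclass[leqno,11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{lem}{Lemma}[section]
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pe}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Levi-flat foliations with holomorphic Levi foliation]
{A short proof of the classification of Levi-flat foliations with holomorphic Levi foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\F$ be a germ of singular real analytic Levi-flat foliation at $(\C^n,0)$
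whose Levi foliation $\LL$ is holomorphic. Fern\'andez-P\'erez, Mol and Rosas
proved that either $\F$ is given by the real part of a closed meromorphic
$1$-form or $\LL$ has a meromorphic first integral, and they described the
equation of $\F$ in each case. We give a short and elementary proof of their
theorem. The closed form and the first integral are obtained directly from the
equation of $\F$, by giving a constant value to the variable $\bar z$. The same
argument yields the classification on the complex projective space.
\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be a real analytic foliation of real codimension one on an open subset
of $\C^n$. Each of its tangent spaces contains exactly one complex hyperplane.
If these hyperplanes are tangent to a foliation $\LL$ by complex hypersurfaces,
then $\F$ is called \emph{Levi-flat} and $\LL$ is its \emph{Levi foliation}. For
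a singular foliation, this is required away from the singular set. A local study
of these objects was made by Cerveau and Sad \cite{CS}.

In general $\LL$ is only real analytic. The case where it is holomorphic was
considered by Belko Garba \cite{Be}, whose results provide, according to
\cite{FMR}, a Liouvillian integrating factor, and by Landur\'e \cite{La} for
$\F$ of class $C^1$. Fern\'andez-P\'erez, Mol and Rosas \cite{FMR} then obtained
a complete classification, which they later applied to pfaffian hypersurfaces
\cite{FMR2}. The aim of this article is to prove their results by elementary
means. The first one is \cite[Th.~1]{FMR}, stated there for functions with real
values. A \emph{real meromorphic function} is a quotient of germs of real
analytic functions with complex values.

\begin{maintheorem}\label{th-levels}
Let $\G$ be a germ of codimension one holomorphic foliation at $(\C^n,0)$,
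$n\geq 2$. If some non-constant real meromorphic function is constant along the
leaves of $\G$, then $\G$ has a non-constant meromorphic first integral.
\end{maintheorem}

The proof in \cite{FMR} combines the theorem of Cerveau and Lins Neto on
invariant Levi-flat hypersurfaces \cite{CL}, reduction of singularities, and an
analysis of virtual holonomy groups that relies on \cite{MM,CLS,PM}. The one we
give in Sect.~\ref{sec-levels} takes a few lines.

The main theorem is \cite[Th.~2]{FMR}. In its statement we spell out two
conventions: the coefficients of the equation of a foliation have no common
factor, and poles are counted with their multiplicities.

\begin{maintheorem}\label{th-local}
Let $\omega$ be a real analytic $1$-form, with relatively prime coefficients,
defining a germ of Levi-flat foliation at $(\C^n,0)$, $n\geq2$, whose Levi
foliation $\LL$ is holomorphic. Then at least one of the following holds:
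\begin{enumerate}[label=(\alph*)]
\item $\omega=h|\psi|^2\re(\tau)$, where $\tau$ is a closed meromorphic $1$-form
defining $\LL$, $\psi$ is a holomorphic equation for the poles of $\tau$, and
$h$ is a real-valued real analytic germ with $h(0)\neq0$.
\item $\omega=\re(\kappa\,d\rho)$, where $\rho$ is a meromorphic first integral
of $\LL$ and $\kappa$ is a real meromorphic function such that
$\kappa/\bar\kappa$ is constant along the leaves of $\LL$.
\end{enumerate}
\end{maintheorem}

The only earlier proof we know of is the one in \cite{FMR}. It places the
complexification of $\omega$ in a pencil of integrable $1$-forms and applies a
local version of Cerveau's classification of such pencils \cite{Ce}. One of the
resulting cases is treated with the structure theorem for closed meromorphic
$1$-forms \cite{CM}, and the other with Theorem~\ref{th-levels}.

Our proof, given in Sect.~\ref{sec-local}, uses none of the results cited above.
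It runs as follows. Write $\omega=\re(\phi\sigma)$, with $\sigma$ meromorphic,
and put $u=\phi/\bar\phi$. One component of the equation
$\omega\wedge d\omega=0$ says that $\partial(u\sigma)=0$. In this identity
$\bar z$ is only a parameter, so it can be given a constant value. The result is
a closed meromorphic $1$-form defining $\LL$. Taking this form as $\sigma$, the
same identity now says that $u$ is constant along the leaves. If $u$ is constant
we obtain (a). Otherwise Theorem~\ref{th-levels}, which is proved by the same
substitution, gives (b). In Sect.~\ref{sec-global} we check that the argument
also proves the projective version \cite[Th.~3]{FMR}.

Both ingredients have precedents. Fixing the conjugate variable in a
complexified equation is the classical construction of Segre varieties. It was
applied to singular Levi-flat hypersurfaces in \cite{Br1,SS}, and Brunella
\cite{Br2} used it to remove the holonomy arguments from the proof of the
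Cerveau--Lins Neto theorem. The identity $\partial(u\sigma)=0$ is a direct
consequence of integrability, and for $\sigma=d\rho$ it amounts to the
computation in \cite[Ex.~5.2]{FMR}. Our contribution is the observation that the
substitution can be made in this identity, and that the whole classification
follows.

\section{Foliations, complexification and slices}\label{sec-prelim}

\subsection{Notation}

Let $z_j=x_j+iy_j$ be the coordinates of $\C^n$. As in \cite{FMR}, we write
\[
\OO_n=\C\{z\},\qquad \A_n=\C\{z,\bar z\},\qquad \A_{n\R}=\R\{x,y\}
\]
for the rings of holomorphic, real analytic, and real-valued real analytic germs
at the origin. The fields of fractions of the first two are $\MM_n\subset\QQ_n$.
If $f=g/k\in\QQ_n$ satisfies $\bar f=f$, then $f=g\bar k/|k|^2$ is a quotient of
elements of $\A_{n\R}$. Differential forms have coefficients in $\QQ_n$. They
split into types $(p,q)$, and $d=\partial+\bar\partial$ as usual. A
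\emph{meromorphic $1$-form} is a $(1,0)$-form with coefficients in $\MM_n$.

Besides the identity principle, we need only the following textbook facts (see
\cite{GR,Ru}). Rings of convergent power series over $\R$ or $\C$ are unique
factorization domains. The zero set of a non-zero, non-invertible holomorphic
germ has codimension one, whereas the common zero set of relatively prime
holomorphic germs has codimension at least two. These facts serve only to show
that the factor $h$ in Theorem~\ref{th-local} is a unit.

\subsection{Foliations}\label{sub-fol}

A germ of codimension one holomorphic foliation $\G$ is given by an integrable
holomorphic $1$-form. We say that any non-zero meromorphic multiple $\sigma$ of
this form \emph{defines} $\G$. A function $f\in\QQ_n$ is constant along the
leaves of $\G$ when $df$ is a combination of $\sigma$ and $\bar\sigma$.
Separating types, this means that
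\begin{equation}\label{eq-leaves}
\partial f\wedge\sigma=0\qquad\text{and}\qquad\partial\bar f\wedge\sigma=0 .
\end{equation}

A germ of real analytic foliation $\F$ of real codimension one is given by a
$1$-form $\omega=\sum_j(A_j\,dx_j+B_j\,dy_j)$ with $\omega\wedge d\omega=0$,
whose coefficients are relatively prime in $\A_{n\R}$. We have
$\omega=\re(\eta)$, where $\eta=\sum_j(A_j-iB_j)\,dz_j$, and the complex
hyperplanes tangent to $\F$ are the kernels of $\eta$.

Suppose that $\F$ is Levi-flat with holomorphic Levi foliation $\LL$, and let
$\sigma$ be a meromorphic $1$-form defining $\LL$. Then $\eta\wedge\sigma=0$, so
$\eta=\phi_\sigma\sigma$ for a unique non-zero $\phi_\sigma\in\QQ_n$. Thus
\[
\omega=\re(\phi_\sigma\sigma),\qquad\text{and we set}\qquad
u_\sigma=\phi_\sigma/\bar\phi_\sigma .
\]

\begin{lem}\label{lem-key}
Every meromorphic $1$-form $\sigma$ defining $\LL$ satisfies
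\begin{equation}\label{eq-key}
\partial(u_\sigma\sigma)=0 .
\end{equation}
If $\sigma$ is closed, then $u_\sigma$ is constant along the leaves of $\LL$.
\end{lem}

\begin{proof}
We omit the subscripts. The form $\varpi=2\omega/\bar\phi=u\sigma+\bar\sigma$ is
a multiple of $\omega$, so $\varpi\wedge d\varpi=0$. Since
$\bar\partial\sigma=0$, we have
\[
d\varpi=\partial(u\sigma)+\bar\partial u\wedge\sigma+d\bar\sigma ,
\]
where the three terms have types $(2,0)$, $(1,1)$ and $(0,2)$. The component of
type $(2,1)$ of $\varpi\wedge d\varpi$ is therefore
\[
0=\bar\sigma\wedge\partial(u\sigma)+u\sigma\wedge\bar\partial u\wedge\sigma
 =\bar\sigma\wedge\partial(u\sigma).
\]
The coefficients of the last form are the products of a coefficient of
$\bar\sigma$ by a coefficient of $\partial(u\sigma)$. As $\sigma\neq0$, this
proves \eqref{eq-key}. If $\sigma$ is closed, \eqref{eq-key} reads
$\partial u\wedge\sigma=0$. Since $\bar u=1/u$, we also get
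$\partial\bar u\wedge\sigma=0$, so $u$ satisfies \eqref{eq-leaves}.
\end{proof}

\subsection{Complexification and slices}

The \emph{complexification} of $g=\sum a_{\mu\nu}z^\mu\bar z^\nu\in\A_n$ is the
holomorphic germ $G(z,w)=\sum a_{\mu\nu}z^\mu w^\nu$. This defines a ring
isomorphism $\A_n\to\OO_{2n}$ which fixes $\OO_n$ and turns $\partial$ into
$d_z$, the exterior derivative in the variables $z$.

Let $f=g/k$, with $g,k\in\A_n$, and let $\sigma$ be a meromorphic $1$-form. Fix
a polydisc $\Delta\subset\C^n$ centered at the origin, so small that the
complexifications $G,K$ of $g,k$ converge on $\Delta\times\Delta$ and the
coefficients of $\sigma$ are quotients of holomorphic functions on $\Delta$. For
each $c\in\Delta$ with $K(\cdot,c)\not\equiv0$, the \emph{slice}
\[
f_c(z)=\frac{G(z,c)}{K(z,c)}
\]
is meromorphic on all of $\Delta$. In particular, it defines a germ
$f_c\in\MM_n$ at the origin, even when $c\neq 0$.

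\begin{lem}\label{lem-slice}
Let $f\in\QQ_n$ and let $\sigma$ be a meromorphic $1$-form.
\begin{enumerate}[label=(\roman*)]
\item If $f\neq0$ and $\partial(f\sigma)=0$, then some slice satisfies
$f_c\neq0$ and $d(f_c\sigma)=0$.
\item If $\partial f\neq0$ and $\partial f\wedge\sigma=0$, then some slice
satisfies $df_c\neq0$ and $df_c\wedge\sigma=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $F=G/K$. The equations in the hypotheses become $d_z(F\sigma)=0$ in (i) and
$d_zF\wedge\sigma=0$ in (ii). They hold near the origin and hence, clearing
denominators and using the identity principle, on $\Delta\times\Delta$. They
contain no derivative with respect to $w$, and $\sigma$ does not depend on $w$.
Setting $w=c$, we see that every slice satisfies the required equation.

It remains to choose $c$. In case (i), let $E=G$. In case (ii), let $E$ be a
non-zero coefficient of $K^2d_zF=K\,d_zG-G\,d_zK$. Take a point
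$(p,c)\in\Delta\times\Delta$ at which $EK\neq0$. Then $f_c$ is defined, and
$f_c(p)\neq0$ in case (i), while $df_c(p)\neq0$ in case (ii). Since $\Delta$ is
connected, the corresponding germ at the origin is not zero.
\end{proof}

We also record that the model in Theorem~\ref{th-local}(a) has no superfluous
factor. Any meromorphic $1$-form $\tau\neq0$ can be written as
$\tau=\alpha/\psi$, where $\alpha=\sum_j\alpha_j\,dz_j$ and
$\psi,\alpha_1,\dots,\alpha_n\in\OO_n$ have no common non-invertible factor.
Such a $\psi$ is what we call an \emph{equation for the poles} of $\tau$.

\begin{lem}\label{lem-coprime}
The real analytic $1$-form
$|\psi|^2\re(\tau)=\frac12(\bar\psi\alpha+\psi\bar\alpha)$ has relatively prime
coefficients.
\end{lem}

\begin{proof}
The germs $P=\{\psi=0\}$ and $N=\{\alpha=0\}$, which may be empty, have
codimension at least one, and $P\cap N$ has codimension at least two. For a
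complex analytic germ $X$, the germ $X^*=\{w:\bar w\in X\}$ is complex analytic
of the same dimension. The complexified coefficients of
$\bar\psi\alpha+\psi\bar\alpha$ are $\overline{\psi(\bar w)}\,\alpha_j(z)$ and
$\psi(z)\,\overline{\alpha_j(\bar w)}$. Their common zero set is
\[
\bigl((P\cap N)\times\C^n\bigr)\cup(N\times N^*)\cup(P\times P^*)\cup
\bigl(\C^n\times(P\cap N)^*\bigr),
\]
which has codimension at least two in $(\C^{2n},0)$. The complexification of a
common non-invertible factor would vanish on a hypersurface contained in this
set, which is impossible.
\end{proof}

\section{Real meromorphic first integrals of holomorphic foliations}
\label{sec-levels}

The first integral in Theorem~\ref{th-levels} is a slice of the given function
or of its conjugate.

\begin{proof}[Proof of Theorem \ref{th-levels}]
Let $\sigma$ define $\G$, and let $f\in\QQ_n$ be a non-constant function
satisfying \eqref{eq-leaves}. Since
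$df=\partial f+\overline{\partial\bar f}\neq0$, we may assume, replacing $f$ by
$\bar f$ if necessary, that $\partial f\neq0$. By Lemma~\ref{lem-slice}(ii),
there is a slice $\rho=f_c\in\MM_n$ with $d\rho\neq0$ and $d\rho\wedge\sigma=0$.
This is a non-constant meromorphic first integral of $\G$.
\end{proof}

\section{Levi-flat foliations with holomorphic Levi foliation}\label{sec-local}

We first compute the slices in two examples. They show that neither alternative
of Theorem~\ref{th-local} can be omitted, and they are not used in the proof.

\begin{example}
Let $\sigma=z_2\,dz_1-z_1^2\,dz_2$, $\psi=z_1^2z_2$ and
$\omega=\re(\bar\psi\sigma)$. Then $u_\sigma=\bar\psi/\psi$, whose slices are
constant multiples of $1/\psi$. They produce, up to a constant factor, the
closed form
\[
\tau=\frac{\sigma}{\psi}=\frac{dz_1}{z_1^2}-\frac{dz_2}{z_2},
\]
and $\omega=|\psi|^2\re(\tau)$. Here $\LL$ is a saddle-node, with transcendental
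leaves $z_2=Ce^{-1/z_1}$. It has no meromorphic first integral, so only (a)
holds.
\end{example}

\begin{example}
Let $\sigma=dz_1$ and $\omega=\re\bigl((1+i|z_1|^2)\,dz_1\bigr)$, which is as in
(b) with $\rho=z_1$. The slices of $u_\sigma$ are the functions
$(1+ic_1z_1)/(1-ic_1z_1)$, and distinct values of $c_1$ give non-proportional
slices. If (a) held with $\tau=a\,dz_1$, we would have $u_\sigma=a/\bar a$,
whose slices are constant multiples of $a$. Hence only (b) holds.
\end{example}

\begin{proof}[Proof of Theorem \ref{th-local}]
Let $\sigma$ be a meromorphic $1$-form defining $\LL$. By Lemma~\ref{lem-key},
$\partial(u_\sigma\sigma)=0$. By Lemma~\ref{lem-slice}(i), there is a non-zero
slice $a\in\MM_n$ of $u_\sigma$ such that $\tau=a\sigma$ is closed. This form
also defines $\LL$. Hence, by Lemma~\ref{lem-key} again, $u_\tau$ is constant
along the leaves of $\LL$. There are two cases.

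\smallskip
\noindent\underline{Case 1.} $u_\tau$ is constant. As $u_\tau\bar u_\tau=1$, we
have $u_\tau=e^{2it}$ for some $t\in\R$. Replacing $\tau$ by $e^{it}\tau$
replaces $\phi_\tau$ by $e^{-it}\phi_\tau$, so we may assume that
$\phi_\tau=\bar\phi_\tau$. Let $\psi$ be an equation for the poles of $\tau$.
Then
\[
\omega=\phi_\tau\re(\tau)=h\,\omega_0,\qquad\text{where}\quad
\omega_0=|\psi|^2\re(\tau)\quad\text{and}\quad h=\phi_\tau/|\psi|^2 .
\]
Since $\bar h=h$, we can write $h=p/q$ with $p$ and $q$ relatively prime in
$\A_{n\R}$. The equality $q\omega=p\omega_0$ shows that $p$ divides all the
coefficients of $\omega$ and that $q$ divides all those of $\omega_0$. Thus $p$
is a unit by hypothesis, and $q$ is a unit by Lemma~\ref{lem-coprime}. Therefore
$h\in\A_{n\R}$ and $h(0)\neq0$, which gives (a).

\smallskip
\noindent\underline{Case 2.} $u_\tau$ is not constant. By
Theorem~\ref{th-levels}, $\LL$ has a non-constant meromorphic first integral
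$\rho$. Then $d\rho$ is a closed meromorphic $1$-form defining $\LL$. Putting
$\kappa=\phi_{d\rho}$, we have $\omega=\re(\kappa\,d\rho)$, and
$\kappa/\bar\kappa=u_{d\rho}$ is constant along the leaves of $\LL$ by
Lemma~\ref{lem-key}. This gives (b).
\end{proof}

\section{The global case: Levi-flat foliations on projective space}
\label{sec-global}

Let $z=(z_0,\dots,z_n)$ be homogeneous coordinates on $\Pe^n=\Pe^n_\C$.
Following \cite[Sect.~6]{FMR}, a real algebraic foliation of codimension one on
$\Pe^n$ is given by an integrable $1$-form $\omega=\re(\eta)$ on $\C^{n+1}$,
with relatively prime coefficients in $\R[x,y]$, such that
\begin{equation}\label{eq-global}
\eta=\sum_{j=0}^n\varepsilon_j\,dz_j,\qquad \sum_{j=0}^n z_j\varepsilon_j=0,
\end{equation}
where the $\varepsilon_j\in\C[z,\bar z]$ are bihomogeneous of bidegree $(d-1,d)$
for some $d\geq1$. By a \emph{real rational function of bidegree $(r,s)$} we
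mean a quotient of bihomogeneous polynomials whose bidegrees differ by $(r,s)$.
The two polynomials can be taken relatively prime, since factors of
bihomogeneous polynomials are bihomogeneous.

Suppose that the foliation is Levi-flat and that $\LL$ is holomorphic. Like
every codimension one holomorphic foliation on $\Pe^n$, $\LL$ is defined by a
rational $1$-form on $\Pe^n$. If $\sigma$ is any such form, its coefficients in
homogeneous coordinates are homogeneous of degree $-1$. So $\phi_\sigma$ is a
real rational function of bidegree $(d,d)$, while $u_\sigma$ and
$\bar u_\sigma$ have bidegree $(0,0)$. The non-zero slices of the last two are
thus quotients of homogeneous polynomials in $z$ of equal degree, that is,
rational functions on $\Pe^n$.

Now follow the proof of Theorem~\ref{th-local}, starting from such a $\sigma$.
By the previous paragraph, $\tau$ is a closed rational $1$-form on $\Pe^n$. In
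Case~2, $\rho$ is a slice of $u_\tau$ or of $\bar u_\tau$, hence a rational
function on $\Pe^n$, and $\kappa=\phi_{d\rho}$ has bidegree $(d,d)$. In Case~1,
write $\tau=\alpha/\psi$ with $\psi,\alpha_0,\dots,\alpha_n$ relatively prime
homogeneous polynomials. The proofs of Lemma~\ref{lem-coprime} and of Case~1
apply unchanged to polynomials and algebraic sets in place of germs. They show
that $h$ is a unit of $\R[x,y]$, that is, a non-zero real constant, which we
absorb into $\tau$. We have thus recovered \cite[Th.~3]{FMR}:

\begin{maintheorem}\label{th-global}
Let $\omega=\re(\eta)$, as in \eqref{eq-global}, define a real algebraic
Levi-flat foliation on $\Pe^n$, $n\geq2$, whose Levi foliation $\LL$ is
holomorphic. Then at least one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $\omega=|\psi|^2\re(\tau)$, where $\tau$ is a closed rational $1$-form on
$\Pe^n$ defining $\LL$ and the homogeneous polynomial $\psi$ is an equation for
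its poles.
\item $\omega=\re(\kappa\,d\rho)$, where $\rho$ is a rational first integral of
$\LL$ and $\kappa$ is a real rational function of bidegree $(d,d)$ such that
$\kappa/\bar\kappa$ is constant along the leaves of $\LL$.
\end{enumerate}
\end{maintheorem}

\end{document}
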